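\documentclass{amsart}
\usepackage[a4paper,margin=32mm]{geometry}
\usepackage{amssymb,mathtools}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newcommand{\Q}{\mathbb Q}

\begin{document}
\title{On lowering commutator length in free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $w$ be a non-trivial element of the derived subgroup of a free group. Bartholdi, Fialkovski and Ivanov proved that the commutator length of $w$ can be lowered by one by erasing four letters and exchanging two subwords. We give a short, self-contained proof, which uses only free cancellation and linear independence, and needs neither surfaces nor orbits of permutations.

  The proof also shows that two of the four letters may be chosen adjacent. A recent result of Wang on exchanges of consecutive subwords follows at once.
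\end{abstract}
\maketitle

\section{Introduction}
Let $F$ be the free group with basis $S$, and write $[u,v]=u^{-1}v^{-1}uv$ and $u^v=v^{-1}uv$. The \emph{commutator length} $\|w\|$ of an element $w\in[F,F]$ is the least $g$ for which the equation $w=[u_1,v_1]\cdots[u_g,v_g]$ has a solution in $F$. The definition gives no way of computing it, since the $u_i,v_i$ may be arbitrarily long and cancel almost entirely. One would like instead to read a shortest product of commutators off the letters of $w$ itself.

\subsection{Algorithms}
That $\|w\|$ is computable was shown topologically by Goldstein and Turner~\cite{goldstein-turner} and by Culler~\cite{culler}: each way of matching the letters of $w$ in mutually inverse pairs glues a polygon into a surface, and $\|w\|$ is the least genus that arises. Bardakov~\cite{bardakov} turned this into a formula for $\|w\|$ in terms of the numbers of orbits of certain permutations.

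From that formula, Bartholdi, Fialkovski and Ivanov derived a recursion that splits off one commutator at a time. It is the main result of~\cite{bfi}, and the basis of the algorithms given there, among them a logarithmic-space test of $\|w\|\le g$ for fixed $g$. We reprove it, with the addition of the last sentence:

\begin{mainthm}[{see \cite[Theorem~A]{bfi}}]\label{thm:main}
  Every non-trivial reduced word $w\in[F,F]$ can be written, without cancellation, as
  \[w=w_1a^{-1}w_2b^{-1}w_3aw_4bw_5\qquad(a,b\in S\cup S^{-1})\]
  in such a way that $\|w_1w_4w_3w_2w_5\|=\|w\|-1$ and
  \begin{equation}\label{eq:split}
    w=[(w_4w_3a)^{w_1^{-1}},(bw_2^{-1}w_3^{-1})^{w_4^{-1}w_1^{-1}}]\cdot(w_1w_4w_3w_2w_5).
  \end{equation}
  One may moreover take $w_3$ to be empty.
\end{mainthm}

Words that are not reduced are covered by Remark~\ref{rem:unreduced}. With $w_3$ empty, each step of the recursion searches through three positions in $w$ rather than four. This saving was already obtained by Wang, in the following form:

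\begin{maincor}[{see \cite[\S3.2]{wang}}]\label{cor:exchange}
  Every non-trivial reduced word $w\in[F,F]$ can be written, without cancellation, as $w=pqrs$ with $\|prqs\|=\|w\|-1$.
\end{maincor}

\subsection{Earlier proofs}
The proofs in~\cite{bfi} and~\cite{wang}, like that of Heuer's related result on block interchanges~\cite[\S3]{heuer}, take the Culler--Bardakov formula as given. They use it once to choose an optimal matching, then follow the orbits of a permutation through the exchange of subwords, and use it a second time to return to commutator length. Our proof dispenses with both the formula and the orbit count. We lift $w$ to a quadratic word, split commutators off that word until nothing is left, and observe that their entries form a triangular system in the abelianization. This forces their number to be minimal.

The ingredients are classical, and we prove all of them. The lift, Lemma~\ref{lem:lift}, is a letter-by-letter version of a result of Edmunds~\cite{edmunds}; see also Comerford and Edmunds~\cite[\S2]{comerford-edmunds}, who combine it with Euler characteristic to obtain an algebraic version of a theorem of Culler. Splitting a commutator off a quadratic word is the familiar step in the classification of surfaces, see~\cite[\S I.7]{lyndon-schupp}, and formula~\eqref{eq:split} for it is taken from~\cite{bfi}. Lemma~\ref{lem:independent} is the folklore lower bound on commutator length by the rank of an alternating form; linear algebra is already used to compute genus in~\cite{goldstein-turner}. Our contribution is to notice that these facts suffice, so that no genus ever has to be defined or kept track of.

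\section{Commutator length via quadratic words}
We first fix some notation. A \emph{letter} is a free generator or its inverse. We write $u\equiv v$ if the words $u,v$ agree letter by letter, and $u=v$ if they represent the same group element. Homomorphisms send commutators to commutators, so they never increase commutator length.

Let $E$ be the free group on a countably infinite set $T$ of \emph{variables}. A word in $T\cup T^{-1}$ is \emph{quadratic} if each variable that occurs in it does so exactly twice, once with each sign. Such a word lies in $[E,E]$, and remains quadratic under free reduction. A \emph{labelling} is a homomorphism $\phi\colon E\to F$ that sends letters to letters. We apply it to words one letter at a time, without cancelling.

\subsection{Edmunds' lemma}
The first lemma replaces $w$ by a quadratic word at no cost in commutators.

\begin{lem}\label{lem:lift}
  For every non-trivial reduced word $w\in[F,F]$ there are a quadratic word $W$ and a labelling $\phi$ with $\phi(W)\equiv w$ and $\|W\|\le\|w\|$.
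\end{lem}
\begin{proof}
  Choose words $u_i,v_i$ with $w=[u_1,v_1]\cdots[u_g,v_g]$ and $g=\|w\|$. Replace each occurrence of a letter in $u_1,v_1,\dots,u_g,v_g$ by its own variable, labelled by that letter, and call the resulting words $U_i,V_i$. Then $W\equiv[U_1,V_1]\cdots[U_g,V_g]$ is quadratic, with $\phi(W)=w$ and $\|W\|\le g$. Now let $W$ be a shortest word with these three properties. It suffices to show that $\phi(W)$ is reduced.

  If not, then $W\equiv PstQ$ for letters $s,t$ with $\phi(t)=\phi(s)^{-1}$. Clearly $t\ne s$; and $t\ne s^{-1}$, since otherwise $PQ$ would be a shorter choice. So $PQ$ contains $s^{-1}$ and $t^{-1}$ once each, and contains neither $s$ nor $t$. Let $\widetilde W$ be $PQ$ with its letter $t^{-1}$ changed to $s$. This word is quadratic. It satisfies $\phi(\widetilde W)=w$, because $\phi(t^{-1})=\phi(s)$. Finally, it represents the image of $W$ under the endomorphism of $E$ that sends $t$ to $s^{-1}$ and fixes the other variables, so $\|\widetilde W\|\le g$. As $\widetilde W$ is shorter than $W$, this is a contradiction.
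\end{proof}

\subsection{Independent commutators}
For $U\in E$, denote by $\overline U\in\bigoplus_T\Q$ its vector of exponent sums.

\begin{lem}\label{lem:independent}
  Let $A_1,B_1,\dots,A_h,B_h\in E$ have linearly independent vectors of exponent sums. Then $W=[A_1,B_1]\cdots[A_h,B_h]$ has commutator length $h$.
\end{lem}
\begin{proof}
  Suppose $W=[U_1,V_1]\cdots[U_g,V_g]$ with $g<h$. Since $2g<2h$, the span of the $\overline U_j,\overline V_j$ does not contain all the $\overline A_i,\overline B_i$. Hence some homomorphism $\lambda\colon E\to\Q$ vanishes on all the $U_j,V_j$ but not on all the $A_i,B_i$. By independence, there is also a homomorphism $\mu\colon E\to\Q$ with $\mu(A_i)=-\lambda(B_i)$ and $\mu(B_i)=\lambda(A_i)$ for all $i$.

  Consider the Heisenberg group, namely $\Q^3$ with the product
  \[(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy'),\]
  and map $E$ to it by $t\mapsto(\lambda(t),\mu(t),0)$ for $t\in T$. Each $U\in E$ goes to an element of the form $(\lambda(U),\mu(U),*)$, so
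  \[[U,V]\mapsto\big(0,\,0,\,\lambda(U)\mu(V)-\lambda(V)\mu(U)\big).\]
  The last coordinate of the image of $W$ is therefore $\sum_i\big(\lambda(A_i)^2+\lambda(B_i)^2\big)>0$ by the first expression for $W$, and $0$ by the second, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We now combine the two lemmas.

\begin{proof}
  Equation~\eqref{eq:split} holds for every factorization of the given shape, in every group. Indeed for $c=w_4w_3a$ and $d=w_4b(w_4w_3w_2)^{-1}$ we have $c^{-1}d^{-1}=a^{-1}w_2b^{-1}w_4^{-1}$, so $w=w_1[c,d]w_4w_3w_2w_5$, which is~\eqref{eq:split}. In particular we always have $\|w_1w_4w_3w_2w_5\|\ge\|w\|-1$, and we need a factorization, with $w_3$ empty, for which the opposite inequality holds.

  Consider first any non-empty reduced quadratic word $R$. Let $a$ be its leftmost letter whose inverse has already occurred, and let $b^{-1}$ be the letter just before $a$. Then $b\ne a$ because $R$ is reduced, and $b$ does not occur before $a$ by the choice of $a$. Thus
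  \begin{equation}\label{eq:R}
    R\equiv R_1a^{-1}R_2b^{-1}aR_4bR_5.
  \end{equation}
  Since $R$ is quadratic, the variables of $a$ and $b$ are distinct and occur in no $R_k$. Let $R'$ be the free reduction of $R_1R_4R_2R_5$. It is a shorter quadratic word, and~\eqref{eq:split} gives
  \begin{equation}\label{eq:step}
    R=[A,B]\,R'\quad\text{with}\quad\overline A=\overline a+\overline R_4,\quad\overline B=\overline b-\overline R_2.
  \end{equation}

  Now take $W$ and $\phi$ from Lemma~\ref{lem:lift}. The word $W$ is non-empty and reduced, because $\phi(W)\equiv w$ is. Apply~\eqref{eq:step} to $W$, then to $W'$, and so on until the empty word is reached. This gives, for some $h\ge1$,
  \[W=[A_1,B_1]\cdots[A_h,B_h],\qquad W'=[A_2,B_2]\cdots[A_h,B_h].\]
  The two variables erased at step $i$ occur in no later word. So, by~\eqref{eq:step}, their coordinates are $(\pm1,0)$ in $\overline A_i$, are $(0,\pm1)$ in $\overline B_i$, and vanish in $\overline A_j,\overline B_j$ for all $j>i$. The $2h$ vectors thus form a triangular system, and are linearly independent. By Lemma~\ref{lem:independent} we have $h=\|W\|$.

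  Finally, apply $\phi$ to the factorization~\eqref{eq:R} of $R\equiv W$. This yields a factorization of $w$ without cancellation, with $w_k\equiv\phi(R_k)$ for $k=1,2,4,5$ and $w_3$ empty, and
  \[\|w_1w_4w_3w_2w_5\|=\|\phi(W')\|\le h-1=\|W\|-1\le\|w\|-1.\qedhere\]
\end{proof}

\begin{rem}\label{rem:unreduced}
  Apart from its last sentence, Theorem~\ref{thm:main} holds for every word representing a non-trivial element of $[F,F]$, reduced or not. Indeed such a word arises from its free reduction by successive insertions of pairs $ss^{-1}$. Each insertion takes place within one of the possibly empty words $w_1,\dots,w_5$, and does not change the element that it represents.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor:exchange}]
  Apply Theorem~\ref{thm:main} with $w_3$ empty, and cut $w$ into $p\equiv w_1a^{-1}$, $q\equiv w_2b^{-1}$, $r\equiv aw_4$ and $s\equiv bw_5$. Then $prqs=w_1w_4w_2w_5$.
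\end{proof}

\end{document}
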